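\documentclass{amsart}

\usepackage[hidelinks]{hyperref}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathscr D}
\newcommand{\cP}{\mathscr P}
\newcommand{\bF}{\mathbf F}
\newcommand{\bM}{\mathbf M}
\newcommand{\bV}{\mathbf V}
\newcommand{\B}{\mathbf B}
\newcommand{\BV}{\operatorname{BV}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\defl}{\mathrel{\mathop:}=}
\newcommand{\curr}[1]{[\![{#1}]\!]}

\begin{document}

\title[Bounded fractional variation by smoothing]{Bounded fractional variation and fractal currents by smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
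Z\"ust characterized functions of bounded fractional variation on $\R^n$ as controlled sums of $\BV$-functions and as currents that act on H\"older forms. We prove this theorem using only mollification, integration by parts and geometric series. One test function produces the decomposition and at the same time shows that the current is an integrable function. One telescoping sum produces the action on H\"older forms.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Functions of bounded fractional variation}

For $u \in L^1_c(\R^n)$ and $\theta \in [0,1[$ let $\bV^\theta(u)$ be the least $V \in [0,\infty]$ such that
\[
\biggl|\int_{\R^n} u \det D(g^1,\dots,g^n) \biggr| \leq V \Lip^\theta(g^1)\Lip(g^2)\cdots\Lip(g^n)
\]
for all Lipschitz functions $g^1,\dots,g^n$. Here $\Lip^\theta$ denotes the H\"older seminorm. Z\"ust \cite{Z2} introduced the space $\BV_c^\theta(\R^n)$ on which this quantity is finite. He described it in terms of the classical total variation $\bV$ and of the current
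\[
\curr u(f,g^1,\dots,g^n) \defl \int_{\R^n} u f \det D(g^1,\dots,g^n) \ .
\]

\begin{thm}[{\cite[Theorem~1.1]{Z2}}]
\label{function_thm}
For $u \in L^1_c(\R^n)$ and $d \in \ ]n-1,n[$ these three conditions are equivalent:
\begin{enumerate}
\item $u \in \BV_c^{\delta-(n-1)}(\R^n)$ for every $\delta \in \ ]d,n[$.
\item $u$ is the sum in $L^1$ of functions $u_k \in \BV_c(\R^n)$, $k \geq 0$, supported in a common compact set, such that for every $\delta \in \ ]d,n[$ and some $C_\delta \geq 0$,
\[
\|u_k\|_{L^1} \leq C_\delta 2^{k(\delta-n)} \ , \quad \bV(u_k) \leq C_\delta 2^{k(\delta-(n-1))} \ .
\]
\item $\curr u$ extends to a continuous multilinear map on $\prod_{i=0}^n\Lip^{\alpha_i}(\R^n)$ for all $\alpha_i \in \ ]0,1]$ with $\alpha_0 + \dots + \alpha_n > n$ and $\alpha_1 + \dots + \alpha_n > d$.
\end{enumerate}
\end{thm}

\noindent In (3) one may use either the H\"older norms or the sequential continuity required of currents. The proof below covers both.

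\subsection{Fractal currents}

The main result of \cite{Z2} is more precise about the exponent, and it starts from an arbitrary compactly supported metric current $T \in \cD_n(\R^n)$. Put $\theta \defl d-(n-1)$. The class $\bF_{n,d}(\R^n)$ of fractal currents consists of the currents $\curr u$ for which $u = \sum_{k \geq 0} u_k$ in $L^1$, the functions $u_k \in \BV_c(\R^n)$ are supported in a common compact set, and
\begin{equation}
\label{fractal_eq}
A \defl \sum_{k \geq 0} \bigl( t_k^{\theta-1}\|u_k\|_{L^1} + t_k^{\theta}\,\bV(u_k) \bigr) < \infty \ , \quad t_k \defl \rho^{-k} \ ,
\end{equation}
for some $\rho > 1$. We write $\hat\pi_j$ for the list of the coordinate functions $\pi^1,\dots,\pi^n$ with $\pi^j$ left out, and $\|f\|_\theta \defl \|f\|_\infty + \Lip^\theta(f)$.

\begin{thm}
\label{current_thm}
Let $n \geq 1$, $d \in \ ]n-1,n[$, $\theta = d-(n-1)$ and $T \in \cD_n(\R^n)$. Conditions $(0)$ to $(4)$ below are equivalent.
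\begin{enumerate}
\setcounter{enumi}{-1}
\item For some $V \geq 0$, $|\partial T(f,\hat\pi_j)| \leq V\|f\|_\theta$ for all $f \in C_c^\infty(\R^n)$ and all $j$.
\item $T \in \bF_{n,d}(\R^n)$.
\item $T$ extends to a H\"older current on $\prod_{i=0}^n\Lip^{\alpha_i}(\R^n)$ for all $\alpha_i \in \ ]0,1]$ with $\alpha_0 + \dots + \alpha_n > n$ and $\alpha_1 + \dots + \alpha_n \geq d$.
\item $\partial T$ extends to a H\"older current on $\Lip^\theta(\R^n) \times \Lip(\R^n)^{n-1}$, and to one on $\Lip^\alpha(\R^n)^n$ for some $\alpha < 1$.
\item $T = \curr u$ with $u \in \BV_c^\theta(\R^n)$.
\end{enumerate}
They imply
\begin{enumerate}
\setcounter{enumi}{4}
\item $T = \curr u$, where $u$ is the sum in $L^1$ of functions $u_k \in \BV_c(\R^n)$ supported in a common compact set, with $\|u_k\|_{L^1} \leq C2^{k(d-n)}$ and $\bV(u_k) \leq C2^{k(d-(n-1))}$ for some $C$.
\end{enumerate}
In turn, $(5)$ implies $T \in \bF_{n,\delta}(\R^n)$ for every $\delta \in \ ]d,n[$. Consequently the intersections of $\BV_c^{\delta-(n-1)}(\R^n)$ and of $\bF_{n,\delta}(\R^n)$ over these $\delta$ coincide.
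\end{thm}

\noindent This contains \cite[Theorem~4.12]{Z2}, which asserts $(1) \Rightarrow (2) \Rightarrow (3) \Rightarrow (4) \Rightarrow (5)$ and the last two sentences. The proof also shows that the second extension in (3) can be omitted.

\subsection{Earlier proofs and the present one}

The proof in \cite{Z2} has three substantial parts. The decomposition (5) is obtained from bi-Lipschitz maps with prescribed Jacobian due to Rivi\`ere and Ye \cite{RY}. The extension (2) builds on an earlier extension theorem for normal currents \cite[Theorem~4.3]{Z1}. To see that $T$ is a function, a second result of \cite{RY} is used to bound its mass, and then the theorem of De Philippis and Rindler \cite{DR} is applied. Some argument is needed at this point, because a metric current in $\R^n$ need not be a flat chain \cite{T}.

\medskip

\noindent The closest later work is by Bouafia. Using H\"older charges and their Faber--Schauder basis, he proved in \cite[Section~7]{B1} that $\BV_c^\theta(\R^n)$ is the Sobolev space $W_c^{1-\theta,1}(\R^n)$, and that membership of an integrable function can be tested with divergences of H\"older vector fields. In \cite{B2} he described this space by series of $\BV$-functions and obtained its action on H\"older forms from a wedge product of fractional charges. The equivalences at the exponent $d$ itself should therefore be credited to him. See also Jaffard \cite{J} for the regularity of H\"older volume forms as distributions.

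\medskip

\noindent What we contribute is a short direct proof, which uses none of these results. It consists of two steps.
\begin{enumerate}[(i)]
\item Condition (0) is a linear estimate for the distribution $u$ defined by $T$. Applied to one test function, built from the signs of the derivatives of the mollifications of $u$, it gives \eqref{fractal_eq}. The resulting series converges in $L^1$, so no separate argument is needed to show that $u$ is a function.
\item Given \eqref{fractal_eq}, we pair the $k$th partial sum with the test functions mollified at scale $t_k$. One integration by parts shows that these pairings converge. No prior theory of H\"older forms is needed.
\end{enumerate}
Both steps adapt familiar devices. The test function in (i) is the kind of sum over scales that underlies the duality of Besov spaces, see \cite[Section~2.11]{Tr}. Summation over scales as in (ii) appears in \cite[Theorem~4.3]{Z1} and \cite[Theorem~4.5]{Z2}, and the divergence structure of the Jacobian is exploited in a similar way by Brezis and Nguyen \cite{BN}.

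\subsection{Structure of the paper}

Section~\ref{prelim_sec} collects definitions and standard facts. Step (i) is Section~\ref{approx_sec}. Step (ii) and the proofs of the two theorems make up Section~\ref{fractal_sec}. Section~\ref{step_sec} is an independent supplement. It recovers the approximation by dyadic step functions of \cite{Z2}, again without prescribing Jacobians.

\section{Preliminaries and notation}
\label{prelim_sec}

\noindent The closed $r$-neighbourhood of a set $K$ is $\B(K,r)$. For $v \in L^1_c(\R^n)$, the total variation $\bV(v)$ is the supremum of $\int v \dv X$ over all $C^1$ vector fields with $\|X\|_\infty \leq 1$. If $v$ is smooth, then $\bV(v) = \|\nabla v\|_{L^1}$. Unless stated otherwise, $C$ is a constant that depends only on $n$, $\rho$ and the exponents.

\subsection{H\"older maps}

Fix an even function $\phi \geq 0$ in $C_c^\infty(\R^n)$ with support in the unit ball and $\int \phi = 1$, and let $\phi_t(x) \defl t^{-n}\phi(x/t)$. For $a \in \Lip^\alpha(\R^n)$, $0 < \alpha \leq 1$, and $v \in C_c^\infty(\R^n)$ we have the usual estimates
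\begin{gather}
\label{holder_eq}
\|a - a * \phi_t\|_\infty \leq t^\alpha\Lip^\alpha(a) \ , \quad \|\nabla(a * \phi_t)\|_\infty \leq Ct^{\alpha-1}\Lip^\alpha(a) \ , \\
\label{lone_eq}
\|v - v * \phi_t\|_{L^1} \leq t\|\nabla v\|_{L^1} \ .
\end{gather}

\noindent Let $f$ and $g = (g^1,\dots,g^n)$ be smooth, and let $\xi$ be the $i$th row of the cofactor matrix of $Dg$. Then $\det Dg = \xi \cdot \nabla g^i$, $\dv \xi = 0$ and $|\xi| \leq \prod_{j \neq i}|\nabla g^j|$. Hence $f\det Dg = \dv(fg^i\xi) - g^i\xi\cdot\nabla f$, and for $v \in \BV_c(\R^n)$ this gives
\begin{equation}
\label{parts_eq}
\biggl|\int vf\det Dg\biggr| \leq \bigl(\bV(v)\|f\|_\infty + \|v\|_{L^1}\|\nabla f\|_\infty\bigr)\|g^i\|_\infty\prod_{j \neq i}\|\nabla g^j\|_\infty \ .
\end{equation}

\subsection{Metric currents and H\"older currents}

We use the conventions of \cite{Z2}, which adapt \cite{AK} and \cite{L} to compact supports. A multilinear map $T : \prod_{i=0}^m \Lip^{\alpha_i}(\R^n) \to \R$ is a \textbf{H\"older current} if:
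\begin{enumerate}[(a)]
\item $T(f,g^1,\dots,g^m) = 0$ if some $g^i$ is constant on a neighbourhood of $\spt(f)$.
\item For some compact set $K$, $T(f,g^1,\dots,g^m) = 0$ if $\spt(f)$ misses $K$.
\item $T$ is continuous along sequences whose entries converge uniformly and have bounded seminorms $\Lip^{\alpha_i}$.
\end{enumerate}
When all $\alpha_i$ equal $1$, we obtain the space $\cD_m(\R^n)$ of \textbf{metric currents}. The boundary is $\partial T \defl T(1,\cdot)$. A functional \textbf{extends} $T$ if the two agree wherever both are defined. Only the values of the test functions near a compact set matter here.

\medskip

\noindent We need two basic facts from the theory of currents. The first is the chain rule \cite[Theorem~2.5]{L}. It says that for $T \in \cD_n(\R^n)$ the compactly supported distribution $u \defl T(\cdot,\pi^1,\dots,\pi^n)$ satisfies $T(f,g) = \langle u, f\det Dg\rangle$ for smooth Lipschitz $f$ and $g$. In particular
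\begin{equation}
\label{boundary_eq}
\partial T(f,\hat\pi_j) = \pm\langle \partial_j u, f\rangle \quad \mbox{for } f \in C_c^\infty(\R^n) \ .
\end{equation}
If $u$ is an integrable function, then $T = \curr u$. This follows by mollifying $f$ and $g$ and using (c) and dominated convergence.

\medskip

\noindent The second fact serves only to match definitions. The normal $n$-currents in $\R^n$ are the currents $\curr v$ with $v \in \BV_c(\R^n)$, and $\bM(\curr v) = \|v\|_{L^1}$, $\bM(\partial\curr v) = \bV(v)$, see \cite[Theorem~7.2]{L}. Since $\cD_{n+1}(\R^n) = \{0\}$, the class defined by \eqref{fractal_eq} is thus the class $\bF_{n,d}(\R^n)$ of \cite[Definition~4.1]{Z2}. Compactly supported flat $n$-chains in $\R^n$ have the form $\curr v$ with $v \in L_c^1(\R^n)$ by \cite[4.1.18]{F}, so Theorem~\ref{current_thm} applies to them as well.

\section{Approximation theorem}
\label{approx_sec}

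\begin{thm}
\label{approx_thm}
Let $\theta \in \ ]0,1[$ and let $u$ be a compactly supported distribution with
\[
|\langle \partial_j u, f\rangle| \leq V\|f\|_\theta \quad \mbox{for all } f \in C_c^\infty(\R^n) \mbox{ and } j = 1,\dots,n \ .
\]
Set $t_k \defl 2^{-k}$, $w_k \defl u * \phi_{t_k}$, $u_0 \defl w_0$ and $u_k \defl w_k - w_{k-1}$ for $k \geq 1$. Then $u \in L_c^1(\R^n)$, $u = \sum_{k \geq 0} u_k$ in $L^1$, and \eqref{fractal_eq} holds with $\rho = 2$.
\end{thm}

\begin{proof}
The functions $w_k$ are smooth and supported in $\B(\spt(u),1)$. Fix $j$ and $m$, let $h_k \defl \sign(\partial_j w_k)$, and define
\[
f \defl \sum_{k=0}^m t_k^\theta\, h_k * \phi_{t_k} \in C_c^\infty(\R^n) \ .
\]
Each $h_k * \phi_{t_k}$ is bounded by $1$ and has Lipschitz constant at most $C/t_k$. So $\|f\|_\infty \leq C$, and for $r = |x-y| > 0$,
\[
|f(x)-f(y)| \leq 2\sum_{t_k \leq r} t_k^\theta + Cr\sum_{t_k > r} t_k^{\theta-1} \leq Cr^\theta \ .
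\]
Because $\phi$ is even,
\[
\sum_{k=0}^m t_k^\theta\|\partial_j w_k\|_{L^1} = \sum_{k=0}^m t_k^\theta\int h_k\,(\partial_j u * \phi_{t_k}) = \langle\partial_j u, f\rangle \leq CV \ .
\]
The bound does not depend on $m$, so the numbers $b_k \defl \|\nabla w_k\|_{L^1}$ satisfy $\sum_k t_k^\theta b_k \leq CV$.

\medskip

\noindent Let $k \geq 1$. Clearly $\bV(u_k) \leq b_k + b_{k-1}$. Convolutions commute, so $w_k * \phi_{t_{k-1}} = w_{k-1} * \phi_{t_k}$ and
\[
u_k = (w_k - w_k * \phi_{t_{k-1}}) - (w_{k-1} - w_{k-1} * \phi_{t_k}) \ .
\]
By \eqref{lone_eq}, $\|u_k\|_{L^1} \leq 2t_k(b_k + b_{k-1})$. The $k$th term of \eqref{fractal_eq} is therefore at most $3t_k^\theta(b_k + b_{k-1})$, which is summable. The term $k = 0$ is finite since $u_0 \in C_c^\infty(\R^n)$. In particular $\sum u_k$ converges in $L^1$. Its partial sums $w_k$ converge to $u$ as distributions, so its sum is $u$.
\end{proof}

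\section{Fractal currents}
\label{fractal_sec}

\subsection{Extension theorem}

\begin{thm}
\label{extension_thm}
Let $\theta \in \ ]0,1[$ and let $u = \sum_{k \geq 0} u_k$ satisfy \eqref{fractal_eq}, with all $u_k$ supported in a compact set $K$. Suppose that $\alpha_0,\dots,\alpha_n \in \ ]0,1]$ satisfy
\[
\beta \defl \alpha_1 + \dots + \alpha_n \geq n-1+\theta \quad \mbox{and} \quad \epsilon \defl \alpha_0 + \beta - n > 0 \ .
\]
Then $\curr u$ extends to a H\"older current $\bar T$ on $\prod_{i=0}^n\Lip^{\alpha_i}(\R^n)$. Moreover $\bar T(1,\cdot)$ is a H\"older current, and
\begin{equation}
\label{extension_eq}
|\bar T(f,g)| \leq CA\Bigl(\sup_{\B(K,1)}|f| + \Lip^{\alpha_0}(f)\Bigr)\prod_{i=1}^n\Lip^{\alpha_i}(g^i) \ .
\end{equation}
\end{thm}

\begin{proof}
The partial sums $w_k \defl u_0 + \dots + u_k$ satisfy
\begin{equation}
\label{partial_eq}
\|w_k\|_{L^1} \leq A \ , \quad \sum_{k \geq 0} t_k^\theta\,\bV(w_k) \leq \sum_{l \geq 0}\bV(u_l)\sum_{k \geq l}t_k^\theta \leq CA \ .
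\end{equation}
With $f_k \defl f * \phi_{t_k}$, $g_k \defl g * \phi_{t_k}$ and $J_k \defl \det Dg_k$, define multilinear functionals
\[
T_k(f,g) \defl \int w_kf_kJ_k \ .
\]
To estimate them we may assume that the factors following $CA$ in \eqref{extension_eq} are at most $1$. Truncating $f$ at $\pm 1$ then does not change $T_k(f,g)$, so we may also assume $\|f\|_\infty \leq 1$. By \eqref{holder_eq} we have $|J_k| \leq Ct_k^{\beta-n}$, and thus $|T_0(f,g)| \leq CA$. Next,
\[
(T_{k+1} - T_k)(f,g) = \int u_{k+1}f_{k+1}J_{k+1} + \int w_k(f_{k+1}-f_k)J_{k+1} + \int w_kf_k(J_{k+1}-J_k) \ .
\]
In absolute value the first integral is at most $Ct_{k+1}^{\beta-n}\|u_{k+1}\|_{L^1}$, and the second is at most $CAt_k^{\epsilon}$. In the third we write
\[
J_{k+1} - J_k = \sum_{i=1}^n \det D\bigl(g_{k+1}^1,\dots,g_{k+1}^{i-1},\,g_{k+1}^i - g_k^i,\,g_k^{i+1},\dots,g_k^n\bigr)
\]
and apply \eqref{parts_eq} to each summand. Since $|g_{k+1}^i - g_k^i| \leq 2t_k^{\alpha_i}$, this gives the bound $C(\bV(w_k) + At_k^{\alpha_0-1})\,t_k^{\beta-n+1}$. As $t_k \leq 1$ and $\beta - n + 1 \geq \theta$, we conclude that
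\[
|(T_{k+1} - T_k)(f,g)| \leq C\bigl(t_{k+1}^{\theta-1}\|u_{k+1}\|_{L^1} + t_k^\theta\,\bV(w_k) + At_k^\epsilon\bigr) \ .
\]
By \eqref{fractal_eq} and \eqref{partial_eq} the sum of the right-hand sides is at most $CA$. Hence $\bar T \defl \lim_k T_k$ exists and satisfies \eqref{extension_eq}. The convergence is uniform on every set of test functions on which the factors in \eqref{extension_eq} are bounded.

\medskip

\noindent If $f$ and $g$ are also Lipschitz, then $f_kJ_k \to f\det Dg$ boundedly and almost everywhere on $K$, while $w_k \to u$ in $L^1$. So $\bar T$ extends $\curr u$. Each $T_k$ is continuous under uniform convergence of its arguments, because $\nabla g_k^i = g^i * \nabla\phi_{t_k}$. The uniform limit $\bar T$ therefore satisfies (c), and so does $\bar T(1,\cdot)$.

\medskip

\noindent It remains to check (a) and (b). Let $a$ be $f$ or $g^1$, and let $S$ be the compact set $\spt(a) \cap \B(K,1)$. At a point $x \in K$, both $a * \phi_{t_k}$ and its gradient vanish unless $\dist(x,S) \leq t_k$. Hence $f_kJ_k = 0$ on $K$ for large $k$ if $\spt(a)$ misses $K$, and also if one of the entries after $a$ is constant on a neighbourhood of $\spt(a)$. Taking $a = f$ gives (a) and (b) for $\bar T$. Taking $a = g^1$ gives them for $\bar T(1,\cdot)$.
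\end{proof}

\subsection{Equivalent characterizations}

\begin{proof}[Proof of Theorem~\ref{current_thm}]
Assume (0). By \eqref{boundary_eq}, Theorem~\ref{approx_thm} applies to the distribution $u$ defined by $T$. So $u \in L^1_c(\R^n)$, $T = \curr u$, and (1) holds with $\rho = 2$. The terms of the convergent series \eqref{fractal_eq} are bounded, which is (5).

\medskip

\noindent Assume (1). Theorem~\ref{extension_thm} gives (2). Applied with the exponents $(1,\theta,1,\dots,1)$ and $(1,\frac dn,\dots,\frac dn)$, it gives the two extensions in (3). For the first of these choices, \eqref{extension_eq} with $f = 1$ says that $\bV^\theta(u) \leq CA$, which is (4).

\medskip

\noindent Each of (2), (3) and (4) implies (0). For (4) this is immediate from the definition of $\bV^\theta$. Under (2), used with the exponents $(1,\theta,1,\dots,1)$, or under the first half of (3), the linear functional $f \mapsto \partial T(f,\hat\pi_j)$ on $C_c^\infty(\R^n)$ tends to zero along every sequence with $\|f\|_\theta \to 0$. It is therefore bounded with respect to $\|\cdot\|_\theta$.

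\medskip

\noindent Finally assume (5) and let $\delta \in \ ]d,n[$. For $\rho = 2$ and with $\delta-(n-1)$ in place of $\theta$, the $k$th term of \eqref{fractal_eq} is at most a constant times $2^{k(d-\delta)}$. Thus $T \in \bF_{n,\delta}(\R^n)$. The statement about intersections follows from $(1) \Leftrightarrow (4)$, applied to each $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{function_thm}]
$(1) \Rightarrow (2)$: Theorem~\ref{approx_thm} applies with $\theta = \delta-(n-1)$ for every $\delta \in \ ]d,n[$, and its sequence $(u_k)$ does not depend on $\theta$.

\medskip

\noindent $(2) \Rightarrow (3)$: Given the exponents, choose $d < \delta' < \delta < n$ with $\delta \leq \alpha_1 + \dots + \alpha_n$. The bounds for $\delta'$ imply \eqref{fractal_eq} for $\theta = \delta-(n-1)$. Theorem~\ref{extension_thm} gives an extension that is continuous in the sense of (c) and, by \eqref{extension_eq}, with respect to the H\"older norms.

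\medskip

\noindent $(3) \Rightarrow (1)$: Let $\delta \in \ ]d,n[$ and $\theta = \delta-(n-1)$, and use the exponents $(1,\theta,1,\dots,1)$. With either notion of continuity, the functional $f \mapsto \curr u(1,f,\hat\pi_j)$ on $C_c^\infty(\R^n)$ is bounded with respect to $\|\cdot\|_\theta$. Now apply $(0) \Rightarrow (4)$ of Theorem~\ref{current_thm} with $\delta$ in place of $d$.
\end{proof}

\section{Approximation by step functions}
\label{step_sec}

\noindent For the applications to the Brouwer degree in \cite{Z2}, the summands are required to be constant on dyadic cubes. This version also follows from linear test fields. We keep the dyadic averages used in \cite{Z2}, and replace the maps of Rivi\`ere and Ye by an average of a cube along a segment, which is the standard construction of a box spline.

\begin{thm}[{\cite[Theorem~3.3]{Z2}}]
Let $\theta \in [0,1[$ and let $u \in \BV_c^\theta(\R^n)$ be supported in $Q = [-r,r]^n$. Let $\cP_k$ be the partition of $Q$ into cubes of side $\ell_k = 2^{1-k}r$, and let $E_k$ denote averaging over these cubes, extended by zero outside $Q$. Then $u_0 \defl E_0u$ and $u_k \defl (E_k - E_{k-1})u$, $k \geq 1$, sum to $u$ in $L^1$, and
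\[
\|u_k\|_{L^1} \leq C\ell_k^{1-\theta}\,\bV^\theta(u) \ , \quad \bV(u_k) \leq C\ell_k^{-\theta}\,\bV^\theta(u) \ ,
\]
where $C$ depends only on $n$.
\end{thm}

\begin{proof}
The convergence $E_ku \to u$ in $L^1$ is standard. Fix $k$ and write $\ell = \ell_k$. Since $u_k$ is constant on cubes of side $\ell$, we have $\bV(u_k) \leq 2n\ell^{-1}\|u_k\|_{L^1}$, so only the first bound needs proof. It suffices to find a compactly supported vector field $X$ with
\begin{equation}
\label{field_eq}
\|u_k\|_{L^1} = \int u\dv X \ , \quad \|X\|_\infty \leq C\ell \ , \quad \Lip(X) \leq C \ .
\end{equation}
Indeed, then $\Lip^\theta(X) \leq C\ell^{1-\theta}$, and $\dv X = \sum_j \pm\det D(X^j,\hat\pi_j)$.

\medskip

\noindent For $R \in \cP_k$ and $z \in [\ell,3\ell]^n$ put
\[
X_{R,z}(x) \defl z\int_0^1\chi_R(x-sz)\,ds \ .
\]
The integral is the length of the intersection of $[0,1]$ with $n$ intervals whose endpoints are $\ell^{-1}$-Lipschitz functions of $x$. So $X_{R,z}$ satisfies the two bounds in \eqref{field_eq}. It is supported in $\B(R,C\ell)$, and $\dv X_{R,z} = \chi_R - \chi_{R+z}$.

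\medskip

\noindent From now on let $z = (2\ell,\dots,2\ell)$. For $k = 0$ take $X = \pm X_{Q,z}$. For $k \geq 1$ let $h \defl \sign(u_k)$, and let $h_R$ be its value on $R \in \cP_k$. Then $\|u_k\|_{L^1} = \int u\,(h - E_{k-1}h)$ and
\[
h - E_{k-1}h = 2^{-n}\sum_{(R,R')}h_R(\chi_R - \chi_{R'}) \ ,
\]
where the sum runs over the ordered pairs in $\cP_k$ that lie in the same cube of $\cP_{k-1}$. For such a pair $R' = R + y$ with $y \in \{0,\pm\ell\}^n$, and therefore $\chi_R - \chi_{R'} = \dv(X_{R,z} - X_{R',z-y})$. The supports of these fields have overlap bounded in terms of $n$. Hence $X \defl 2^{-n}\sum_{(R,R')} h_R(X_{R,z} - X_{R',z-y})$ satisfies \eqref{field_eq}.
\end{proof}

\end{document}
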